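\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}

\begin{document}

\title{A short proof that real analyticity can be checked on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochnak, Koll\'ar and Kucharz showed that, on a real analytic manifold of
dimension at least 3, a function with analytic restrictions to all
analytic 2-spheres is analytic. We give a short, self-contained proof of
their theorem, in its precise form for round spheres through one point.
The tools are Lagrange interpolation, Baire's theorem and the identity
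theorem in one variable.
\end{abstract}

\maketitle

Hartogs discovered that a function on $\C^n$ which is holomorphic in each
variable separately is holomorphic \cite{har}. Over the reals, even
analyticity on all lines is too weak; see Example~\ref{exmp}. Bochnak and
Siciak showed that analyticity on all affine 2-planes is enough
\cite{bs71, bs19}. For manifolds, Bochnak and Kucharz obtained a version
that tests on 2-dimensional submanifolds \cite{bk}, and Bochnak, Koll\'ar
and Kucharz proved that spheres suffice \cite[Thms.1--2]{bkk}.

This note gives a simpler proof of the latter result. Continuity of $f$
is not assumed in either of the following statements.

\begin{thm}\label{thm.manifold}
A function $f:M\to\R$ on a real analytic manifold of dimension at least
$3$ is real analytic, provided that its restriction to each real analytic
submanifold homeomorphic to $\Sph^2$ is real analytic.
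\end{thm}

Every point of $M$ lies in a chart whose image is a ball, and round
spheres in this ball give submanifolds of the above kind. So it is enough
to prove the next, sharper statement.

\begin{thm}\label{thm.ball}
For $n\geq 3$, let $f$ be a real-valued function on the open unit ball
$B\subset\R^n$. If $f$ is real analytic on each 2-sphere $S$ with
$0\in S\subset B$, then $f$ is real analytic on $B$.
\end{thm}

A 2-sphere in $\R^n$ always means a round sphere in a 3-dimensional
affine subspace.

The outline comes from the earlier papers. As in \cite{bs19}, one expands
$f$ along lines through a point, shows that the coefficients are
polynomials in the direction of the line, and sums the resulting series.
As in \cite{bkk}, two inversions turn spheres into planes, and the
identity theorem shows that the sum is $f$.

The trouble is that inversion provides only the planes close to a given
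one. In \cite{bkk} the polynomials are therefore built on
cone-neighborhoods, by induction on the dimension, gluing along
hyperplanes in general position. The convergence of the series is then
quoted from \cite[Lem.3]{bs19}.

Our observation is that one can choose a basis of $\R^n$ whose vectors
are {\it all close to a single vector} of the given plane. In these
coordinates the available planes show at once that the coefficients are
polynomials in each variable separately. This removes the cones, the
gluing and the induction. Convergence takes one finite difference
identity, so no result of the papers above is needed.

\medskip

{\it Terminology.}
Functions are real-valued and otherwise arbitrary, and analytic means real
analytic. We say that $f$ is analytic on an affine subspace $A$ if it is
analytic on the part of $A$ where it is defined. A {\it box} is a product
of $n$ nonempty open intervals. For a multi-index $\alpha$ we write
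$|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$.

\medskip

We use two facts about polynomials. Both are known, and we prove them in
full.

\begin{claim}\label{claim.poly}
Let $P$ be a function on a box $V$ that is a polynomial of degree $\leq r$
in each variable when the others are fixed. Assume that
$P(\lambda v)=\lambda^rP(v)$ whenever $v,\lambda v\in V$. Then $P$ is
given by a homogeneous polynomial of degree $r$.
\end{claim}

Proof. Pick $r+1$ nodes $t_{i0},\dots,t_{ir}$ in the $i$th side of $V$,
with Lagrange basis polynomials $L_{i0},\dots,L_{ir}$. Interpolating in
one variable after another gives
$$
P(x)=\sum_{j_1,\dots,j_n}P(t_{1j_1},\dots,t_{nj_n})\,
L_{1j_1}(x_1)\cdots L_{nj_n}(x_n),
$$
so $P$ is a polynomial. Comparing powers of $\lambda$ in
$P(\lambda v)=\lambda^rP(v)$, for $\lambda$ near $1$, shows that its
homogeneous parts of degree $\neq r$ vanish on $V$, hence identically.
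\qed

\begin{lem}\label{lem.conv}
For $r\geq 0$ let $P_r=\sum_{|\alpha|=r}c_\alpha x^\alpha$ be a
homogeneous polynomial on $\R^n$. Assume that $\sum_rP_r(v)t^r$ has a
positive radius of convergence for every $v$ in a box $V$. Then
$\sum_\alpha c_\alpha x^\alpha$ converges absolutely near the origin.
\end{lem}

Proof. For $k=1,2,\dots$ the sets
$\{v\in V: |P_r(v)|\leq k^r \mbox{ for all } r\geq 1\}$ are closed in $V$
and cover $V$. By Baire's theorem, one of them contains a cube
$a+[0,\delta]^n$ with $\delta>0$. Fix this $k$.

Given $|\alpha|=r\geq 1$, let $\Delta_i$ be the forward difference in
$x_i$ with step $h=\delta/r$, and set
$\Delta^\alpha=\Delta_1^{\alpha_1}\cdots\Delta_n^{\alpha_n}$. This
operator sends $x^\alpha$ to $\alpha!\,h^r$. It kills every other monomial
$x^\beta$ of degree $r$, since $\beta_i<\alpha_i$ for some $i$. Thus
$$
\alpha!\,h^r c_\alpha=(\Delta^\alpha P_r)(a).
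\eqno{(\ref{lem.conv}.1)}
$$
The right side is a signed sum of $2^r$ values of $P_r$ at points of the
cube, so its absolute value is at most $(2k)^r$. Using
$\sum_{|\alpha|=r}1/\alpha!=n^r/r!$ and $r^r/r!\leq e^r$, we get
$$
\sum_{|\alpha|=r}|c_\alpha|
\leq\Bigl(\frac{2kr}{\delta}\Bigr)^r\frac{n^r}{r!}
\leq\Bigl(\frac{2ekn}{\delta}\Bigr)^r.
$$
So the series converges absolutely for $\max_i|x_i|<\delta/(2ekn)$. \qed

\medskip
{\it Remark.} Lemma~\ref{lem.conv} is the convergence statement for which
\cite{bkk} refers to \cite[Lem.3]{bs19}. The identity (\ref{lem.conv}.1)
is a case of the polarization formula of Mazur and Orlicz \cite{mo}.
Combining polarization with Baire's theorem is a classical device for power
series in infinite dimensions; see \cite[Sec.7]{km}.
\medskip

The main step is the following criterion. It allows the basis vectors to
be arbitrarily close to each other.

\begin{thm}\label{thm.planes}
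Let $U,V\subset\R^n$ be nonempty open sets and $w_1,\dots,w_n$ a basis of
$\R^n$. Let $f:U\to\R$ be a function that is analytic on
$x+\R v+\R w_i$ for all $x\in U$, $v\in V$ and $1\leq i\leq n$. Then $f$
is analytic.
\end{thm}

Proof. Take any point of $U$ as the origin and the $w_i$ as coordinate
vectors. Shrink the set of directions $V$ to a box not containing $0$.
For $v\in V$ and small $t$, expand
$$
f(tv)=\sum_r P_r(v)\,t^r.
$$
Then $P_r(\lambda v)=\lambda^rP_r(v)$ whenever $v,\lambda v\in V$. For
fixed $v$ and $i$, the hypothesis also gives a convergent expansion
$f(tv+sw_i)=\sum_{j,k} a_{jk}t^js^k$ near $(0,0)$. Substituting
$s=\lambda t$, we see that
$$
P_r(v+\lambda w_i)=\sum_{j+k=r}a_{jk}\lambda^k
\quad\mbox{whenever } v+\lambda w_i\in V.
$$
So $P_r$ is a polynomial of degree $\leq r$ in each variable. By
Claim~\ref{claim.poly} it is a homogeneous polynomial of degree $r$, and
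by Lemma~\ref{lem.conv} the sum $T=\sum_rP_r$ is analytic on an open ball
$D\subset U$ centered at $0$.

We show that $g=f-T$ vanishes near $0$. For all $x\in D$ and $v\in V$,
the function $g$ is analytic on the interval $D\cap(x+\R v)$. If $x=0$
then it vanishes near the origin of this interval, hence on all of it.
Now fix $v\in V$ and $\epsilon>0$ with $\epsilon v\in D$. We have just
seen that $g=0$ on the open set $D\cap\epsilon V$. For every $x$ close to
$0$, the interval $D\cap(x+\R v)$ meets this open set, at $x+\epsilon v$.
So $g$ vanishes on this interval too, and $g(x)=0$. \qed

\begin{say}[Proof of Theorem~\ref{thm.ball}]\label{say.proof}
It is enough to show the following for every $q\in B$.

\medskip\noindent
(\ref{say.proof}.1) {\it If $f$ is analytic on each 2-sphere $S$ with
$q\in S\subset B$, then $f$ is analytic on $B\setminus\{q\}$.}
\medskip

Indeed, the case $q=0$ gives analyticity on $B\setminus\{0\}$. Then $f$ is
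analytic on all 2-spheres in $B$, whether they contain $0$ or not, and any
$q\neq 0$ gives analyticity at the origin.

To prove (\ref{say.proof}.1), use the inversion $\iota(y)=q+y/|y|^2$ and
set $\rho=1/(1-|q|^2)$. Expanding the squares shows that $|\iota(y)|<1$
iff $|y-\rho q|>\rho$. Hence $\iota$ is an analytic diffeomorphism from
$\R^n\setminus K$ onto $B\setminus\{q\}$, where $K\ni 0$ is the closed
ball with center $\rho q$ and radius $\rho$. Inversion maps a 2-plane not
containing $0$ onto a 2-sphere through $q$, with $q$ removed. Therefore
$f\circ\iota$ is analytic on every 2-plane disjoint from $K$.

Let $p\notin K$. Since $n\geq 3$, there are linearly independent vectors
$v_0,w_0$ orthogonal to $p-\rho q$, and the plane $p+\R v_0+\R w_0$ misses
$K$. The distance from $\rho q$ to a plane varies continuously with the
plane. So there are open neighborhoods $U,V,W$ of $p,v_0,w_0$ such that
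$x+\R v+\R w$ is a 2-plane missing $K$ for all
$(x,v,w)\in U\times V\times W$. Being open and nonempty, $W$ contains a
basis of $\R^n$. By Theorem~\ref{thm.planes}, $f\circ\iota$ is analytic on
$U$. Since $p$ was arbitrary, this proves (\ref{say.proof}.1). \qed
\end{say}

Theorem~\ref{thm.planes} also contains the earlier results on planes. Part
(1) below sharpens the Bochnak--Siciak theorem, and part (2) gives
\cite[Thm.7]{bkk}.

\begin{prop}\label{prop.variants}
Let $f$ be a function on an open set $U\subset\R^n$, where $n\geq 2$.
\begin{enumerate}
\item If $f$ is analytic on every 2-plane that is parallel to at least one
coordinate axis, then $f$ is analytic.
\item If $f$ is analytic on all 2-planes in a neighborhood of a 2-plane
$Q$ in the affine Grassmannian, then $f$ is analytic near each point of
$Q\cap U$.
\end{enumerate}
\end{prop}

Proof. For (1), apply Theorem~\ref{thm.planes} with the standard basis and
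$V=(0,\infty)^n$. For (2), given $p\in Q\cap U$, write
$Q=p+\R v_0+\R w_0$. Apply Theorem~\ref{thm.planes} to small neighborhoods
of $p$ and $v_0$, and to a basis of vectors close to $w_0$. \qed

\begin{exmp}\label{exmp}
Consider the familiar function $f=x_1^3/(x_1^2+x_2^2)$ on $\R^n$, extended
by $0$ where $x_1=x_2=0$. It is analytic on every line. It is also analytic
on every 2-plane parallel to one of the last $n-2$ axes, since such a plane
projects into a line of the $(x_1,x_2)$-plane. But $f(tv)=tf(v)$ and $f$ is
not linear, so $f$ is not differentiable at $0$. Thus the basis in
Theorem~\ref{thm.planes} cannot be replaced by $n-2$ independent vectors.
\end{exmp}

\begin{thebibliography}{Har1906}

\bibitem[BKK20]{bkk} J.~Bochnak, J.~Koll\'ar and W.~Kucharz, Checking real
analyticity on surfaces, J. Math. Pures Appl. 133 (2020), 167--171.
Statements are numbered as in arXiv:1812.00806.

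\bibitem[BK19]{bk} J.~Bochnak and W.~Kucharz, Global variants of Hartogs'
theorem, Arch. Math. 113 (2019), 281--290.

\bibitem[BS71]{bs71} J.~Bochnak and J.~Siciak, Analytic functions in
topological vector spaces, IHES preprint (1971).

\bibitem[BS19]{bs19} J.~Bochnak and J.~Siciak, A characterization of
analytic functions of several real variables, Ann. Polon. Math. 123 (2019),
9--13.

\bibitem[Har1906]{har} F.~Hartogs, Zur Theorie der analytischen Funktionen
mehrerer unabh\"angiger Ver\"anderlichen, insbesondere \"uber die
Darstellung derselben durch Reihen, welche nach Potenzen einer
Ver\"anderlichen fortschreiten, Math. Ann. 62 (1906), 1--88.

\bibitem[KM97]{km} A.~Kriegl and P.~W.~Michor, The Convenient Setting of
Global Analysis, Math. Surveys Monogr. 53, Amer. Math. Soc., Providence
(1997).

\bibitem[MO34]{mo} S.~Mazur and W.~Orlicz, Grundlegende Eigenschaften der
polynomischen Operationen, Studia Math. 5 (1934), 50--68 and 179--189.

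\end{thebibliography}
\end{document}
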